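# A dimension-free Berry–Esseen theorem for stable and self-decomposable limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the distance, over all convex sets, between a sum of independent random vectors and a self-decomposable law whose Lévy–Khintchine data satisfy an ellipticity condition. The bound is a Lyapunov-type functional times a constant that depends neither on the dimension nor on the laws involved. Every non-degenerate stable law is covered, with any index and any spectral measure, and the summands may be discrete. The Gaussian case contains the recent solution of Bentkus's problem for i.i.d. sums. We also prove a dimension-free Fisher information bound for these laws and extend to them Ball's $d^{1/4}$ bound on the surface area of convex sets.

## 1. Introduction

### 1.1 Previous results

Self-decomposable laws are the limit laws of normalized sums of independent, asymptotically negligible random vectors. Arras and Houdré [1, 2] developed Stein's method for them in order to quantify such limit theorems in $\mathbb R^d$; see also [3]. The bounds in [1] use twice differentiable test functions and contain a factor $d$.

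For Gaussian limits, the problem for convex sets is now settled. Bentkus [4, 5] proved the bound $Cd^{1/4}\sum_i\mathbb E|\xi_i|^3$ and asked whether $d^{1/4}$ can be removed. Ling [6] and Zhilova [7] removed it in November 2026.

For stable limits, Bentkus, Juozulynas and Paulauskas [8] bounded the measure of convex shells and deduced rates over convex sets. Their constants depend on the dimension and on the spectral measure. Chen, Nourdin, Xu and Yang [9] obtained Wasserstein rates for particular classes of spectral measures, and Li, Xu and Yang [10] obtained rates in total variation. These are results in fixed dimension. To my knowledge, no Berry–Esseen inequality over convex sets with a dimension-free constant was known for a non-Gaussian limit.

### 1.2 Main results

Let $Z$ be infinitely divisible in $\mathbb R^d$, with generator
$$Lf(y)=\beta\cdot\nabla f(y)+\tfrac12\operatorname{tr}(\Sigma\nabla^2f(y))+\int\big(f(y+x)-f(y)-x\cdot\nabla f(y)1_{|x|\le1}\big)\,\nu(dx).$$
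Let $(Z_t)$ be the associated Lévy process, $\gamma_t$ the law of $Z_t$, and $\gamma=\gamma_1$. If $Z$ is self-decomposable, the polar form of $\nu$ [11, Theorem 15.10] gives
$$\int\varphi(ux)\,\nu(dx)\le\int\varphi\,d\nu\qquad(\varphi\ge0,\ 0<u\le1).\tag{SD}$$
For $0<\alpha\le2$ we use the normalization
$$\Sigma+\int_{|x|\le\rho}xx^{\mathsf T}\,\nu(dx)\succeq\rho^{2-\alpha}I\qquad(0<\rho\le1).\tag{E$_\alpha$}$$
This is a matrix form of Orey's condition.

For $\alpha=2$ it says $\Sigma\succeq I$. For a stable law with $\nu=(2-\alpha)s^{-1-\alpha}ds\,\sigma(d\theta)$ it says $\int\theta\theta^{\mathsf T}\sigma(d\theta)\succeq I$. Every non-degenerate stable, tempered stable or truncated stable law satisfies it after a linear change of variables, and such a change does not affect the distance over convex sets.

Let $C_b^\infty$ be the space of smooth functions that are bounded together with all their derivatives. For $r=k+\vartheta$, with $k\ge0$ an integer and $0<\vartheta\le1$, put
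$$[f]_r=\sup_{x\ne y}\frac{\|\nabla^kf(x)-\nabla^kf(y)\|_{\rm op}}{|x-y|^\vartheta},\qquad \|f\|_r=[f]_r\vee\max_{0\le j\le k}\sup_x\|\nabla^jf(x)\|_{\rm op}.$$
Let $\xi_1,\dots,\xi_n$ be independent with laws $F_i$, and let $W=\sum_i\xi_i$. Define
$$\Lambda_r=\sup_{f\in C_b^\infty,\ \|f\|_r\le1}\Big|\sum_i\mathbb E\big[f(\xi_i)-f(0)\big]-Lf(0)\Big|+\sum_i m(F_i)^2,$$
where
$$m(F)=\int(1\wedge|x|)^{r/2}\,dF+\Big|\int_{|x|\le1}x\,dF\Big|.$$
The two terms of $\Lambda_r$ quantify the two classical conditions for convergence to $Z$: convergence of the Lévy–Khintchine data, and negligibility of the summands. The first term is a weak norm, so the $F_i$ may be singular with respect to $\nu$.

**Theorem 1.** *Let $Z$ be self-decomposable and satisfy* (E$_\alpha$). *Assume that $\alpha<r<1+\alpha$, or that $r=1+\alpha$ and the $\xi_i$ are identically distributed. Then*
$$\sup_{A\ \text{convex Borel}}|\mathbb P(W\in A)-\mathbb P(Z\in A)|\le C\Lambda_r,$$
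*where $C$ depends only on $\alpha$ and $r$.*

*If $r<1+\alpha$, there is also a centered Gaussian vector $N$, independent of $W$, such that $(\mathbb E|N|^2)^{1/2}\le C\Lambda_r$ and $d_{\rm TV}(W+N,Z)\le C\Lambda_r$.*

For tensors, $|\cdot|$ denotes the Hilbert–Schmidt norm.

**Theorem 2.** *Let $Z$ be self-decomposable and satisfy* (E$_\alpha$).

*(a) For $0<t\le1$ and $f\in C_b^\infty$ with values in any Euclidean space,*
$$|\mathbb E\nabla f(Z_t)|^2\le\Big(\frac4{\alpha t}\Big)^{2/\alpha}\mathbb E|f(Z_t)|^2 .$$
*In particular, the Fisher information matrix of $Z$ is at most $(4/\alpha)^{2/\alpha}I$.*

*(b) For every convex set $A$ and every $\varepsilon>0$,*
$$\mathbb P(\operatorname{dist}(Z,\partial A)\le\varepsilon)\le4(8/\alpha)^{1/\alpha}d^{1/4}\varepsilon.$$

For the Gaussian law, (b) is Ball's theorem [12], and the order $d^{1/4}$ is sharp [13]. For stable laws, (b) makes the bound of [8] uniform over all normalized spectral measures.

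### 1.3 Consequences

Let $\zeta_r(X,Z)=\sup\{|\mathbb Ef(X)-\mathbb Ef(Z)|:f\in C_b^\infty,\ [f]_r\le1\}$ be Zolotarev's distance, and write $d_{\mathcal C}$ for the distance over convex sets.

**Corollary 3.** *Let $Z$ be strictly $\alpha$-stable and satisfy* (E$_\alpha$). *Let $\alpha<r\le1+\alpha$ and $r<2\alpha$. Let $X_i$ be i.i.d. copies of $X$, with $\mathbb EX=0$ if $r>2$. Then*
$$d_{\mathcal C}\Big(n^{-1/\alpha}\sum_{i\le n}X_i,\ Z\Big)\le C_{\alpha,r}\Big[\zeta_r(X,Z)+(\mathbb E|X|^{r/2})^2+(\mathbb E|Z|^{r/2})^2\Big]n^{1-r/\alpha}.$$

**Corollary 4.** *Let $1<\alpha<2$ and $X=R\theta$, where $\mathbb P(R>s)=s^{-\alpha}$ for $s\ge1$. Here $\theta$ is any symmetric random unit vector, independent of $R$, with $\mathbb E\theta\theta^{\mathsf T}=I/d$. Then the distance $d_{\mathcal C}$ from $n^{-1/\alpha}\sum_{i\le n}X_i$ to its stable limit is at most $C_\alpha d^{2/\alpha}n^{1-2/\alpha}$.*

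**The Gaussian case.** Suppose $Z\sim N(0,I)$ and the $\xi_i$ are centered with total covariance $I$. Taylor's formula gives $\Lambda_r\le5\sum_i\mathbb E|\xi_i|^r$ for $2<r\le3$. So Theorem 1 contains the bound $C\,\mathbb E|X|^3/\sqrt n$ of [6, 7].

**Stein factors.** Let $Z$ be $\alpha$-stable with $1<\alpha<2$, and assume (E$_\alpha$). The semigroup of [1] is $P_th(x)=\mathbb Eh(e^{-t}x+Z_{1-e^{-\alpha t}}+c_t)$, with $c_t$ deterministic. Theorem 2(a), applied to $\nabla h$, gives
$$|\nabla^2P_th|\le C_\alpha e^{-2t}(1-e^{-\alpha t})^{-1/\alpha}\sup|\nabla h|.$$
Hence the solution $f_h$ of the Stein equation in [1] satisfies $|\nabla^2f_h|\le C_\alpha\sup|\nabla h|$, for every spectral measure and in every dimension.

### 1.4 Scope and method

Some condition like (E$_\alpha$) is necessary. Take a gamma law of shape $\kappa<r\wedge1$ and delete its jumps smaller than $\rho$. The result has an atom of order $\rho^\kappa$. Yet it is a total variation limit of i.i.d. sums with $\Lambda_r=O(\rho^{r\wedge1})$.

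Like $\mathbb E|X|^3$, the functional $\Lambda_r$ usually grows with $d$. It is always at least $c/n$, so it does not capture rates faster than $1/n$. I do not prove the endpoint $r=1+\alpha$ for non-identically distributed summands; its Gaussian case is in [6, 7].

The proof adds a small Gaussian vector in those directions where the summands lack small jumps. Direction-dependent smoothing also appears in [6, 7], and Ling [6] reads the smoothing scales from the same truncated covariance matrices that we use.

In the Gaussian case, Taylor remainders are controlled by the Lyapunov sum. For a limit with jumps, the corresponding sum is typically of order $d$, however small $\Lambda_r$ is. The main new step is Proposition 8, which proves dimension-free smoothness of the perturbed sum. It uses self-decomposability to control the remainder in an Euler–Maclaurin expansion, and then closes an infinite hierarchy of derivative bounds.

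## 2. Preliminaries

Throughout, $0<r\le3$, $\Lambda=\Lambda_r$ and $m_i=m(F_i)$. Constants never depend on $d$, $n$ or the laws.

A finite signed measure $\sigma$ acts on functions by $\sigma f(y)=\int f(y+x)\sigma(dx)$. Products of measures are convolutions, $1$ is the unit mass at the origin, and $\tau_x$ is the unit mass at $x$. We write $G_Q=N(0,Q)$, $D_i=F_i-1$ and $\mu=\prod_iF_i$.

For a translation-invariant operator $T$ and a signed measure $\sigma$, set
$$\|T\|_{-r}=\sup_{\|f\|_r\le1}\|Tf\|_\infty,\qquad\|\sigma\|_{\mathcal C}=\sup_{A\text{ convex}}|\sigma(A)|,\qquad \|\sigma\|_{\rm TV}=|\sigma|(\mathbb R^d).$$
Then $\Lambda=\|\sum_iD_i-L\|_{-r}+\sum_im_i^2$, and $\|\sigma\sigma'\|_{\mathcal C}\le\|\sigma\|_{\mathcal C}\|\sigma'\|_{\rm TV}$.

We often use the following fact. If $\rho\le1$ and $\|\nabla^jf\|_{\rm op}\le M\rho^{-j}$ for $0\le j\le3$, then $\|f\|_r\le2M\rho^{-r}$.

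**Lemma 5.** *For probability laws $F,F'$, we have $\|(F-1)(F'-1)\|_{-r}\le C\,m(F)m(F')$.*

*Proof.* Let $\|f\|_r\le1$. Write $\Delta_x=\tau_x-1$ and $\bar x=1\wedge|x|$, and take $|x|\le|z|$.

If $r\le1$, then $|\Delta_x\Delta_zf|\le4\bar x^r$. If $1<r\le2$, then $|\Delta_x\Delta_zf|\le4\bar x\bar z^{r-1}$. Both bounds are at most $4(\bar x\bar z)^{r/2}$, and integration gives the claim.

If $r>2$, put $R_x=\Delta_x-1_{|x|\le1}\partial_x$. Then $F-1=\int R_x\,F(dx)+\partial_b$, where $b=\int_{|x|\le1}x\,dF$, and similarly for $F'$. For $|z|\le1$, the function
$$\nabla R_zf=\int_0^1\big(\nabla^2f(\cdot+uz)-\nabla^2f\big)z\,du$$
is $(r-2)$-Hölder with constant $2|z|$. Hence $|R_xR_zf|\le C\bar x^{r-1}\bar z\le C(\bar x\bar z)^{r/2}$. For $|z|>1$, the same bound follows from $|R_xf|\le2\bar x^2$. Finally, $|\partial_bR_xf|\le2|b|\bar x^{r-1}$ and $|\partial_b\partial_{b'}f|\le|b||b'|$. Integration again gives the claim. ∎

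We interpolate between $\gamma$ and $\mu$ in the spirit of [14]. Put $\mu_s=\prod_j(1+sD_j)$ and $\mu_s^{(i)}=\prod_{j\ne i}(1+sD_j)$. These are probability measures for $0\le s\le1$.

**Lemma 6.** *For $f\in C_b^\infty$,*
$$(\mu-\gamma)f=\int_0^1\Big[\Big(\sum_iD_i-L\Big)\mu_s-s\sum_iD_i^2\mu_s^{(i)}\Big]\gamma_{1-s}f\,ds.\tag{1}$$
*In particular, $\|\mu-\gamma\|_{-r}\le C\Lambda$.*

*Proof.* Differentiate $\mu_s\gamma_{1-s}f$ in $s$ and use $\mu_s^{(i)}=\mu_s-sD_i\mu_s^{(i)}$. The norm bound then follows from Lemma 5. ∎

Neither lemma uses (SD) or (E$_\alpha$).

## 3. The limit law

**Proof of Theorem 2(a).** Define
$$\Gamma(h)(y)=|\nabla h(y)\Sigma^{1/2}|^2+\int|h(y+x)-h(y)|^2\,\nu(dx).$$
Start from the identity
$$\nabla h(y)x=h(y+x)-h(y)-\int_0^1\big(\nabla h(y+ux)-\nabla h(y)\big)x\,du .$$
Square it and integrate against $\nu$ over $|x|\le\rho\le1$. Apply (SD) to $\varphi(x)=|\nabla h(y+x)-\nabla h(y)|^2$, and then use (E$_\alpha$). This gives
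$$\rho^{2-\alpha}|\nabla h|^2\le2\Gamma(h)+2\rho^2\Gamma(\nabla h).\tag{2}$$

We now use a semigroup interpolation of Bakry–Émery type. Let $h_s=\gamma_{t-s}f$. Then
$$\frac d{ds}\mathbb E|h_s(Z_s)|^2=\mathbb E\,\Gamma(h_s)(Z_s),$$
and the same formula holds for $\nabla h_s$. Choose $\rho(s)=(\alpha(t-s)/4)^{1/\alpha}$, so that $(\rho^2)'=-\rho^{2-\alpha}/2$. By (2),
$$s\mapsto\mathbb E|h_s(Z_s)|^2+\rho(s)^2\,\mathbb E|\nabla h_s(Z_s)|^2$$
is nondecreasing. Comparing $s=0$ with $s=t$ proves the inequality. ∎

In particular, $\gamma$ has a density, since its distributional gradient is a finite measure. Applying (a) $j$ times with time $t/j$ gives, for $0<t\le1$,
$$\sup|\nabla^j\gamma_tf|\le\Big(\frac{4j}{\alpha t}\Big)^{j/\alpha}\|f\|_\infty,\qquad\|\gamma_tf\|_r\le Ct^{-r/\alpha}\|f\|_\infty.\tag{3}$$

**Lemma 7.** *Let $Z$ be as in Theorem 2. Let $B\succ0$ and $Q\succeq0$ satisfy $\operatorname{tr}(QB^{-1})\le1/4$. For every probability measure $\mu$,*
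$$\|\mu-\gamma\|_{\mathcal C}\le2\|(\mu-\gamma)G_Q\|_{\mathcal C}+12(8/\alpha)^{1/\alpha}|B|^{1/2}.$$

**Proof of Lemma 7 and Theorem 2(b).** Put $K=(8/\alpha)^{1/\alpha}|B|^{1/2}$. By (3),
$$|\mathbb E\operatorname{tr}(B\nabla^2f(Z))|\le K^2\|f\|_\infty .$$
Let $A\ne\emptyset,\mathbb R^d$ be convex. Let $V$ be the signed distance to $A$ in the norm $|B^{-1/2}x|$, taken negative inside $A$. The function $V$ is convex, $\langle B\nabla V,\nabla V\rangle=1$ almost everywhere, and $\{V<0\}\subset A\subset\{V\le0\}$.

Let $V_\varepsilon$ be a mollification of $V$, and let $\psi\in C_b^\infty(\mathbb R)$ be nondecreasing. Convexity gives
$$\operatorname{tr}\big(B\nabla^2(\psi\circ V_\varepsilon)\big)\ge\psi''(V_\varepsilon)\langle B\nabla V_\varepsilon,\nabla V_\varepsilon\rangle .$$
Letting $\varepsilon\to0$, we obtain $\mathbb E\psi''(V(Z))\le K^2\|\psi\|_\infty$.

The level sets of $V$ are Lebesgue null. By approximation, the last inequality therefore holds for the $C^1$ function $\psi$ that vanishes on $(-\infty,c]$ and has
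$$\psi''=u^{-1}1_{(c,c+u)}-K1_{(c+u,\,c+u+1/K)}.$$
If $u\le1/K$, then $\|\psi\|_\infty\le1/K$, and so
$$\mathbb P(c\le V(Z)\le c+u)\le2Ku.\tag{4}$$
For $u>1/K$, (4) is trivial. Taking $B=I$ proves Theorem 2(b).

The rest is the classical smoothing argument. Put $\sigma=\mu-\gamma$ and $A_c=\{V\le c\}$. If $|B^{-1/2}y|\le1$, then
$$A\subset A_1-y\subset A_2,\qquad A_{-3}\subset A_{-2}-y\subset A.$$
By (4), it follows that
$$\sigma(A_1-y)\ge\sigma(A)-6K,\qquad-\sigma(A_{-2}-y)\ge-\sigma(A)-6K.$$
By Markov's inequality, these $y$ form a set of $G_Q$-measure at least $3/4$. Integrating in $y$ gives
$$\|\sigma G_Q\|_{\mathcal C}\ge\tfrac34|\sigma(A)|-6K-\tfrac14\|\sigma\|_{\mathcal C}.$$
Take the supremum over $A$. ∎

## 4. Dimension-free smoothness of a sum

Let $\xi_i',\xi_i''$ be independent copies of $\xi_i$, and put $x_i=\xi_i''-\xi_i'$. Define
$$S(\rho)=\sum_i\mathbb E\big[x_ix_i^{\mathsf T}1_{|x_i|\le\rho}\big].$$

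**Proposition 8.** *Assume* (SD) *and $\Lambda\le1$. Let $0<a\le1$, $c_0>0$ and $Q\succeq0$ satisfy*
$$Q+S(\rho)\succeq c_0\rho^{2-a}I\qquad(0<\rho\le1).\tag{5}$$
*Then, for $f\in C_b^\infty$,*
$$\|\mu G_Qf\|_r+\max_i\|\mu_1^{(i)}G_Qf\|_r\le C(a,c_0,r)\,\|f\|_\infty .$$

*Proof.* We may replace $f$ by $G_{\varepsilon^2I}f$ and let $\varepsilon\to0$ at the end. So we may assume that
$$\sup|\nabla^jf|\le C_f\,\varepsilon^{-j}\sqrt{j!}\qquad(j\ge0).\tag{6}$$
This bound is used only to show that a certain supremum is finite.

**Step 1: the noise operator.** Let $\Omega$ carry $\xi_1,\dots,\xi_n$ and an independent standard Gaussian vector $g$. Let $\mathbb E_i$ denote integration in $\xi_i$. Let
$$\mathcal N=\sum_i(1-\mathbb E_i)+\mathcal N_g,$$
where $\mathcal N_g$ is the Ornstein–Uhlenbeck number operator in $g$. The operator $\mathcal N$ is nonnegative and self-adjoint, and
$$\langle Y,\mathcal NY\rangle=\sum_i\|Y-\mathbb E_iY\|^2+\|\nabla_gY\|^2.$$
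Here and below, $\|\cdot\|$ is the $L^2(\Omega)$ norm of the Hilbert–Schmidt norm.

For $J\subset\{1,\dots,n\}$ and $1/2\le s<1$, define the random function
$$\Phi_{J,s}(y)=s^{\mathcal N}\Big[f\Big(y+Q^{1/2}g+\sum_{i\notin J}\xi_i\Big)\Big].$$
By Mehler's formula,
$$\Phi_{J,s}=\Big[\prod_{i\notin J}\big(s\tau_{\xi_i}+(1-s)F_i\big)\Big]\tau_{sQ^{1/2}g}\,G_{(1-s^2)Q}f.$$
Put $N_k(J,s)=\sup_y\|\nabla^k\Phi_{J,s}(y)\|$. This quantity is nondecreasing in $s$, and $N_0\le\|f\|_\infty$.

Fix $J$, integers $k\ge0$ and $p\ge2$, and numbers $1/2\le s<t<1$ and $T\ge\max(|J|,(t-s)^{-1})$. Put
$$H=\nabla^k\Phi_{J,s},\qquad H_i=\nabla^k\Phi_{J\cup\{i\},s}\quad(i\notin J).$$
The random function $H_i$ is independent of $\xi_i$, and
$$H=\big(s\tau_{\xi_i}+(1-s)F_i\big)H_i.\tag{7}$$

Take the copies $\xi_i',\xi_i''$ on a separate probability space, with expectation $\mathbb E'$. Define
$$v_{ij}^2=\mathbb E'\|\nabla^jH_i(\xi_i')-F_i\nabla^jH_i(0)\|^2 .$$
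By (7), $\|(1-\mathbb E_i)\nabla^jH(0)\|=sv_{ij}$. Also $\nabla_g\nabla^jH(0)=s\nabla^{j+1}H(0)Q^{1/2}$.

We have $\Phi_{J,s}=(s/t)^{\mathcal N}\Phi_{J,t}$ and $\sup_{\lambda\ge0}\lambda(s/t)^{2\lambda}\le(t-s)^{-1}$. The spectral theorem therefore gives
$$\sum_{i\notin J}v_{ij}^2+\|\nabla^{j+1}H(0)Q^{1/2}\|^2\le4T\,N_{k+j}(J,t)^2.\tag{8}$$

**Step 2: increments at intermediate points.** Put $h=\nabla^pH$ and $h_i=\nabla^pH_i$. Let
$$M=\max\{N_{k+j}(J',t):\ p\le j\le p+3,\ J'\supset J,\ |J'|\le|J|+1\}.$$
Thus $h$, $h_i$ and their first three derivatives have norm at most $M$ at every point.

For $0\le u\le1$, let $z_i(u)=(1-u)\xi_i'+u\xi_i''$. We claim that
$$\sum_{i\notin J}\mathbb E'\|h_i(z_i(u))-h_i(0)\|^2\le CTM^2.\tag{9}$$

First we compare $h_i$ with $h$. By (7),
$$e_i:=h-h_i=s(\tau_{\xi_i}-1)h_i+(1-s)D_ih_i.$$
Since $\mathbb E(1\wedge|\xi_i|)^2\le m_i$, independence and Jensen's inequality give $\|e_i(y)\|\le2M\sqrt{m_i}$ for all $y$. The same bound holds for $\nabla e_i$. Hence $\|e_i(z)-e_i(0)\|^2\le16M^2m_i(1\wedge|z|)^2$, and
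$$\sum_{i\notin J}\mathbb E'\|e_i(z_i(u))-e_i(0)\|^2\le32M^2\sum_im_i^2\le32M^2.\tag{10}$$

Now set $\varphi(z)=\|h(z)-h(0)\|^2$. This is a deterministic function in $C_b^\infty$, with
$$0\le\varphi\le4M^2,\qquad\varphi(0)=0,\qquad\|\varphi\|_r\le CM^2.$$
Taylor's formula gives $\|D_ih_i(0)\|\le2Mm_i$. Using (10) with $u=0$, and then (8), we get
$$\sum_{i=1}^n\mathbb E'\varphi(\xi_i')\le4|J|M^2+CM^2+C\sum_{i\notin J}\big(v_{ip}^2+\|D_ih_i(0)\|^2\big)\le CTM^2.\tag{11}$$

Let $\varphi_u(z)=\varphi(uz)$. Since $\nabla\varphi(0)=0$ and $\nabla^2\varphi(0)\succeq0$, condition (SD) gives $L\varphi_u(0)\le L\varphi(0)$. Using $\Lambda\le1$ twice, and then (11),
$$\sum_{i=1}^n\mathbb E'\varphi(u\xi_i')\le L\varphi_u(0)+CM^2\le L\varphi(0)+CM^2\le CTM^2.\tag{12}$$

The law $F_i^u$ of $u\xi_i$ satisfies $m(F_i^u)\le2m_i$. So Lemma 5 gives
$$\mathbb E'\varphi(z_i(u))\le\mathbb E'\varphi(u\xi_i')+\mathbb E'\varphi((1-u)\xi_i')+CM^2m_i^2 .$$
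Sum over $i$, and apply (12) and (10). This proves (9).

**Step 3: gaining one derivative.** Let $\mathsf B_j$ be the Bernoulli polynomials. Apply the Euler–Maclaurin formula to $u\mapsto H_i(z_i(u))$:
$$\begin{aligned}\nabla H_i(\xi_i')x_i={}&\sum_{j=0}^{p-1}\frac{\mathsf B_j(0)}{j!}\big(\nabla^jH_i(\xi_i'')-\nabla^jH_i(\xi_i')\big)[x_i^{\otimes j}]\\&-\int_0^1\frac{\mathsf B_{p-1}(1-u)}{(p-1)!}\big(h_i(z_i(u))-h_i(0)\big)[x_i^{\otimes p}]\,du .\end{aligned}$$
We may subtract $h_i(0)$ in the integral because $\int_0^1\mathsf B_{p-1}=0$. By the definition of $v_{ij}$ and by (7),
$$\mathbb E'\|\nabla^jH_i(\xi_i'')-\nabla^jH_i(\xi_i')\|^2=2v_{ij}^2,\qquad\mathbb E'\|\nabla H(0)-\nabla H_i(\xi_i')\|^2\le4v_{i1}^2.$$
Restrict to $|x_i|\le\rho$, square, and sum over $i$. By (8) and (9),
$$\|\nabla H(0)Q^{1/2}\|^2+\sum_{i\notin J}\mathbb E'\big[\|\nabla H(0)x_i\|^21_{|x_i|\le\rho}\big]\le C_pT\Big(\sum_{j<p}\rho^{2j}N_{k+j}(J,t)^2+\rho^{2p}M^2\Big).$$

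The indices in $J$ contribute at most $|J|\rho^2I$ to $S(\rho)$. Translating $f$ replaces the origin by any other point and leaves every $N_j$ unchanged. So (5) yields, for $0<\rho\le1$,
$$\big(c_0\rho^{2-a}-|J|\rho^2\big)N_{k+1}(J,s)^2\le C_pT\Big(\sum_{j<p}\rho^{2j}N_{k+j}(J,t)^2+\rho^{2p}M^2\Big).\tag{13}$$

**Step 4: closing the hierarchy.** Take $p=\lceil12/a\rceil$ and $q=4/a$. For a constant $\kappa\ge1$ to be chosen, define
$$w_j(J,s)=\Big(\kappa\,\frac{j+|J|+2}{1-s}\Big)^{qj},\qquad\mathcal A=\sup_{j,J,s}\frac{N_j(J,s)}{w_j(J,s)}.$$
By (6), $\mathcal A$ is finite.

Given $k,J,s$, choose
$$\ell=k+|J|+2,\quad T=\frac\ell{1-s},\quad t=s+\frac1T,\quad K=(\kappa T)^q,\quad\rho=K^{-1-3/p}.$$
For $j\le p+3$ and $|J'|\le|J|+1$,
$$w_{k+j}(J',t)\le K^{k+j}\Big(\frac{1+(p+4)/\ell}{1-1/\ell}\Big)^{q(k+j)}\le CK^{k+j},$$
where $C$ depends only on $a$. Since $\rho K\le1$ and $\rho^pK^{p+3}=1$, the right side of (13) is at most $CT\mathcal A^2K^{2k}$.

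For large $\kappa$ we have $|J|\rho^a\le T(\kappa T)^{-4}\le c_0/2$. Also $(1+3/p)(1-a/2)\le1-a/4$. Hence (13) gives
$$N_{k+1}(J,s)\le C\mathcal A\,T^{1/2}K^{k+1-a/4}\le\frac C\kappa\,\mathcal A\,w_{k+1}(J,s),$$
with $C$ independent of $\kappa$. Choose $\kappa\ge2C$. Then $\mathcal A\le\max(\|f\|_\infty,\mathcal A/2)$, and so $\mathcal A\le\|f\|_\infty$.

Finally, $\mathbb E\,\Phi_{J,1/2}=\big(\prod_{i\notin J}F_i\big)G_Qf$. The bounds on $N_j(J,1/2)$ for $j\le3$ and $|J|\le1$ prove the proposition. ∎

## 5. Proof of Theorem 1 for $r<1+\alpha$

**Proposition 9.** *Assume* (SD), (E$_\alpha$), *$\alpha<r\le1+\alpha$ and $\Lambda\le1$. Let $0<a\le\min(\alpha,1/4)$. There are $Q\succeq0$ and $B\succ0$ with $\operatorname{tr}(QB^{-1})\le1/4$ such that*
$$(\operatorname{tr}Q)^{1/2}+|B|^{1/2}\le C\Lambda^{(1-a/2)/(r-\alpha)},\qquad\|(\mu-\gamma)G_Q\|_{\rm TV}\le C\Lambda,$$
*where $C=C(\alpha,r,a)$.*

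*Proof.* **Counting the deficient directions.** For $\rho\le1$, let $P_\rho$ be the spectral projection of $S(\rho)$ onto the eigenvalues below $\rho^{2-\alpha}/4$. Let $k_\rho$ be its rank.

Fix a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $[0,1/4]$ and to $0$ on $[1,\infty)$. Put
$$\varphi(x)=|P_\rho x|^2\chi(|x|^2/\rho^2).$$
This function is even and $\|\varphi\|_r\le C\rho^{2-r}$. By (E$_\alpha$), $L\varphi(0)\ge(\rho/2)^{2-\alpha}k_\rho$.

Apply Lemma 5 to the laws of $\xi_i$ and $-\xi_i$, and then the definition of $\Lambda$. This gives
$$\tfrac14\rho^{2-\alpha}k_\rho\ge\sum_i\mathbb E\varphi(x_i)\ge2L\varphi(0)-C\Lambda\rho^{2-r}\ge\tfrac12\rho^{2-\alpha}k_\rho-C\Lambda\rho^{2-r}.$$
Thus $k_\rho\le(\rho_0/\rho)^{r-\alpha}$, where $\rho_0=(C_1\Lambda)^{1/(r-\alpha)}$. Consequently $k_\rho=0$ for $\rho>\rho_0$, and $k_\rho\le\rho_0/\rho$ otherwise.

**Choosing $Q$ and $B$.** The following sums run over dyadic $\rho\le\min(1,\rho_0)$. Put
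$$Q=\sum_\rho\rho^{2-a}P_\rho,\qquad B=\varepsilon I+\sum_\rho\lambda_\rho P_\rho,\qquad\lambda_\rho=C_2\,\rho^{2-a}(\rho_0/\rho)^{9/8}.$$
Since $B\succeq\lambda_\rho P_\rho$, we have $\operatorname{tr}(P_\rho B^{-1})\le k_\rho/\lambda_\rho$. For a large absolute constant $C_2$, it follows that
$$\operatorname{tr}(QB^{-1})\le C_2^{-1}\sum_\rho(\rho/\rho_0)^{1/8}\le\tfrac14 .$$
Because $a\le1/4$, we have $\operatorname{tr}Q\le C\rho_0^{2-a}$. For small enough $\varepsilon>0$ we also have
$$|B|\le\varepsilon\sqrt d+C_2\sum_\rho\rho^{2-a}(\rho_0/\rho)^{13/8}\le C\rho_0^{2-a}.$$

Since $a\le\alpha$, we have $Q+S(\rho)\succeq\rho^{2-a}I/4$ for dyadic $\rho\le1$. By monotonicity of $S$, this gives $Q+S(\rho)\succeq\rho^{2-a}I/16$ for all $\rho\le1$.

**The total variation bound.** Apply (1) to $G_Qf$, where $\|f\|_\infty\le1$. By Lemma 5, it suffices to bound the $\|\cdot\|_r$ norms of
$$\mu_s\gamma_{1-s}G_Qf\quad\text{and}\quad\mu_s^{(i)}\gamma_{1-s}G_Qf$$
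by a constant. For $s\le1/2$, this follows from (3).

For $s\ge1/2$, apply Proposition 8 to the laws $1+sD_i$ and the generator $sL$. Their functional $\Lambda_r$ is at most $\Lambda\le1$. Their truncated covariance matrix dominates $s^2S(\rho)$, so (5) holds with $c_0=1/64$. ∎

Now let $r<1+\alpha$. Theorem 1 is trivial if $\Lambda>1$. Otherwise take
$$a=\min\big(\alpha,\ \tfrac14,\ 2(1+\alpha-r)\big).$$
Then $(1-a/2)/(r-\alpha)\ge1$. Proposition 9 and Lemma 7 give $\|\mu-\gamma\|_{\mathcal C}\le C\Lambda$.

If $N$ has law $G_Q$, then $(\mathbb E|N|^2)^{1/2}\le C\Lambda$. By (3), $\|\gamma G_Q-\gamma\|_{\rm TV}\le C\,\mathbb E|N|$. Together with Proposition 9, this proves the last assertion of the theorem. ∎

## 6. The endpoint $r=1+\alpha$

Here $F_i=F$ for all $i$. We use a convolution bootstrap in the tradition of Bergström.

Let $\Theta(x)\le1$ be the supremum of $\|F^n-\gamma\|_{\mathcal C}$ over all $d$, $n$, $F$ and $Z$ for which (SD) and (E$_\alpha$) hold and $\Lambda\le x$. We must show that $\Theta(x)\le Cx$.

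**Scaling.** Let $1\le k\le n$, $t=k/n$ and $h=t^{1/\alpha}$. The vector $Z_t/h$ satisfies (SD) and (E$_\alpha$).

The law $F'$ of $\xi_1/h$ satisfies $m(F')\le2h^{-r/2}m(F)$. Only the truncated mean needs comment. If $r\le2$, it is at most $\mathbb E(1\wedge|\xi_1/h|)^{r/2}$. If $r>2$, it is at most
$$h^{-1}|\mathbb E\xi_11_{|\xi_1|\le1}|+\mathbb E|\xi_1/h|^{r/2}1_{h<|\xi_1|\le1}\le h^{-r/2}m(F).$$
Also $\|f(\cdot/h)\|_r\le h^{-r}\|f\|_r$. Therefore the system with summands $\xi_1/h,\dots,\xi_k/h$ and target $Z_t/h$ has functional
$$\Lambda^{(k)}\le4th^{-r}\Lambda=4t^{-1/\alpha}\Lambda.\tag{14}$$

For any system, testing with $f(x)=1-\cos(x\cdot e)$, where $e$ is a unit vector, gives
$$\tfrac13\le Lf(0)\le2\sum_im_i+2\Lambda\le2\sqrt{n\Lambda}+2\Lambda.$$
In particular $\Lambda^{(1)}>1/100$. So (14) gives $4n^{1/\alpha}\Lambda>1/100$.

**Smoothing a short block.** Fix $0<\eta<1/100$. Put $k=\lceil n(4\Lambda/\eta)^\alpha\rceil$ and $t=k/n$. The number inside the ceiling exceeds $1$, so
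$$(4\Lambda/\eta)^\alpha\le t\le2(4\Lambda/\eta)^\alpha .$$
Assume for now that $\Lambda$ is small enough, in terms of $\eta$ and $\alpha$, that $t\le1/4$.

By (14), $\Lambda^{(k)}\le\eta$. Apply Proposition 9 to the rescaled system, with $a=\min(\alpha,1/4)$, and scale back. We obtain $Q$ and $B$ with $\operatorname{tr}(QB^{-1})\le1/4$ and
$$|B|^{1/2}\le Ct^{1/\alpha}\le C\Lambda/\eta,\qquad\|(F^k-\gamma_t)G_Q\|_{\rm TV}\le C\eta.\tag{15}$$
Here and below, $C$ does not depend on $\eta$.

Write $\sigma_l=F^l-\gamma_{l/n}$. Lemma 6, applied to $l$ summands and the generator $(l/n)L$, gives $\|\sigma_l\|_{-r}\le C\Lambda l/n$. For $k\le l\le n$ we have the telescoping identity
$$\sigma_l=F^{l-k}\sigma_k+\sum_{j=k}^{l-1}F^{l-1-j}\sigma_1\gamma_{j/n}.$$
By (3) and (15),
$$\|\sigma_lG_Q\|_{\rm TV}\le C\eta+\frac{C\Lambda}n\sum_{j\ge k}(j/n)^{-1-1/\alpha}\le C\eta+C\Lambda t^{-1/\alpha}\le C\eta.\tag{16}$$

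**The bootstrap.** Let $n_1=\lfloor n/2\rfloor$ and $n_2=n-n_1$. Since $n\ge4$, both are at least $n/3$. We have
$$\sigma_n=\sigma_{n_1}\sigma_{n_2}+\gamma_{n_1/n}\sigma_{n_2}+\gamma_{n_2/n}\sigma_{n_1}.$$
By (3), the last two terms have total variation at most $C\Lambda$. By (14), $\|\sigma_{n_1}\|_{\mathcal C}\le\Theta(C_3\Lambda)$, where $C_3=4\cdot3^{1/\alpha}$. Lemma 7, (15) and (16) now give
$$\|\sigma_n\|_{\mathcal C}\le C_4\eta\,\Theta(C_3\Lambda)+C_\eta\Lambda,$$
with $C_4$ independent of $\eta$.

After enlarging $C_\eta$, this bound also holds when $\Lambda$ is not small, because $\|\sigma_n\|_{\mathcal C}\le1$. Hence
$$\Theta(x)\le C_4\eta\,\Theta(C_3x)+C_\eta x\qquad(x>0).$$
Choose $\eta$ with $C_3C_4\eta\le1/2$. Iterating $j$ times gives $\Theta(x)\le(C_4\eta)^j+2C_\eta x$. Letting $j\to\infty$ completes the proof of Theorem 1. ∎

## 7. Proofs of the corollaries

**Corollary 3.** Let $F$ be the law of $n^{-1/\alpha}X$. By strict stability, $\gamma_t$ is the law of $t^{1/\alpha}Z$. Hence
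$$n\|F-\gamma_{1/n}\|_{-r}\le\zeta_r(X,Z)\,n^{1-r/\alpha}.$$
If $r\le2$ or $\mathbb EY=0$, the law of a random vector $Y$ has $m\le2\,\mathbb E|Y|^{r/2}$. This gives
$$n\,m(F)^2\le4(\mathbb E|X|^{r/2})^2n^{1-r/\alpha}.$$
The same estimate on $m$ applies to $\gamma_t$, because $r>2$ forces $\alpha>1$ and hence $\mathbb EZ=0$.

Put $L_t=(\gamma_t-1)/t$. Then $L_{2t}-L_t=(\gamma_t-1)^2/(2t)$, and Lemma 5 gives
$$\|L_{2t}-L_t\|_{-r}\le C(\mathbb E|Z|^{r/2})^2\,t^{r/\alpha-1}.$$
For $f\in C_b^\infty$ we have $L_tf\to Lf$ as $t\to0$. Summing over $t=2^{-j}/n$, $j\ge1$, yields
$$\|L_{1/n}-L\|_{-r}\le C(\mathbb E|Z|^{r/2})^2n^{1-r/\alpha}.$$
These estimates bound $\Lambda_r$, and Theorem 1 applies. ∎

**Corollary 4.** Multiply $X$ by the constant $c$ with $c^\alpha=(2-\alpha)d/\alpha$. The limit is then symmetric, with Lévy measure $\nu=(2-\alpha)s^{-1-\alpha}ds\,\sigma(d\theta)$, where $\sigma$ is $d$ times the law of $\theta$. So (E$_\alpha$) holds.

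Let $\rho=cn^{-1/\alpha}$ and let $F$ be the law of $\rho X$. Then $nF$ is the restriction of $\nu$ to $\{|x|>\rho\}$. By symmetry and Taylor's formula,
$$\Lambda_2\le\tfrac12\int_{|x|\le\rho}|x|^2\,d\nu+n\rho^2(\mathbb ER)^2\le C_\alpha\,d\rho^{2-\alpha}\le C_\alpha\,d^{2/\alpha}n^{1-2/\alpha}.$$
Apply Theorem 1 with $r=2$. ∎

## References

1. B. Arras, C. Houdré, *On Stein's method for multivariate self-decomposable laws with finite first moment*, arXiv:1809.02050.
2. B. Arras, C. Houdré, *On Stein's method for multivariate self-decomposable laws*, arXiv:1907.10050.
3. B. Arras, *Some notes on quantitative generalized CLTs with self-decomposable limiting laws by spectral methods*, arXiv:2305.14995.
4. V. Bentkus, *On the dependence of the Berry–Esseen bound on dimension*, J. Statist. Plann. Inference 113 (2003), 385–402.
5. V. Bentkus, *A Lyapunov-type bound in $\mathbb R^d$*, Theory Probab. Appl. 49 (2005), 311–323.
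6. Z. Ling, *The multivariate Berry–Esseen theorem with an absolute constant*, arXiv:2611.02195.
7. M. Zhilova, *Sharp and explicit Berry–Esseen inequalities over convex sets*, arXiv:2611.13106.
8. V. Bentkus, A. Juozulynas, V. Paulauskas, *Bounds for stable measures of convex shells and stable approximations*, Ann. Probab. 28 (2000), 1280–1300.
9. P. Chen, I. Nourdin, L. Xu, X. Yang, *Multivariate stable approximation in Wasserstein distance by Stein's method*, arXiv:1911.12917.
10. X. Li, L. Xu, H. Yang, *Stable central limit theorem in total variation distance*, arXiv:2312.04001.
11. K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.
12. K. Ball, *The reverse isoperimetric problem for Gaussian measure*, Discrete Comput. Geom. 10 (1993), 411–420.
13. F. Nazarov, *On the maximal perimeter of a convex set in $\mathbb R^n$ with respect to a Gaussian measure*, Lecture Notes in Math. 1807 (2003), 169–187.
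14. C. Houdré, V. Pérez-Abreu, D. Surgailis, *Interpolation, correlation identities, and inequalities for infinitely divisible variables*, J. Fourier Anal. Appl. 4 (1998), 651–668.
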